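\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\RHom}{R{\mathcal H}om}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Weak Normality of Generic Projections\\ and of Images of Stable Maps}
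\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generic projection of a smooth complex projective variety of dimension $n$ to $\PP^{n+c}$ is weakly normal if $c\geq 2$ and $n\leq\min\{4c+15,\,5c+10\}$. Together with the known case of hypersurfaces, this answers a question going back to Bombieri and to Andreotti and Holm for all varieties of dimension at most $20$, in every codimension. The result follows from a local theorem, which shows in particular that the image of a stable map germ of corank at most two is weakly normal in all dimensions. For such germs with complete intersection fibre we also determine the Betti numbers and the depth of the image.
\end{abstract}

\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X\subset\PP^N$ be a smooth complex projective variety of dimension $n$ and let $Y\subset \PP^{n+c}$, $c\geq1$, be its image under a general linear projection. As a topological space, $Y$ is obtained from $X$ by identifying the points of each fibre. We study whether this is also true for $Y$ as a complex space, that is, whether every holomorphic function on $X$ which is constant on the fibres comes locally from $Y$. This holds if and only if $Y$ is weakly normal.
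\medskip

The question of the weak normality of generic projections goes back to Bombieri \cite{Bo73} and to Andreotti and Holm \cite{AH77}. For hypersurfaces ($c=1$) it was answered positively by Greco and Traverso \cite[Theorem 3.7]{GT80}. See \cite{RZ84} for arbitrary characteristic, and \cite{Do08}, \cite{DM19} for stronger properties in low dimension. A hypersurface is Cohen--Macaulay, so it suffices to inspect its singularities in codimension one.

For $c\geq 2$ this reduction is not available, since $Y$ fails to be Cohen--Macaulay already at an ordinary double point. The closest earlier result known to us is due to Haghighi, Roberts and Zaare-Nahandi \cite{HRZ00}, who treat weak normality and depth at double points which are not triple (see also \cite{Ad84} for related work). This covers all points of a generic projection when $n<2c$.
\medskip

Our main global result is the following.

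\begin{Theorem}[cf. Theorem \ref{global}]
Let $X\subset\PP^N$ be a smooth complex projective variety of dimension $n$. Assume that $c\geq2$ and
\[
n\leq\min\{4c+15,\ 5c+10\}.
\]
Then the image of a general linear projection $X\to\PP^{n+c}$ is weakly normal. In particular, if $n\leq 20$ this holds for every $c\geq1$.
\end{Theorem}

No assumption on the embedding of $X$ is needed. For $c\geq5$ the bound is $n\le 4c+15$, the full range below the codimension of the points of corank four. We do not decide the question for the remaining pairs $(n,c)$, and we do not claim that the bound is optimal.
\medskip

By a theorem of Mather the projections in this range are stable maps. For stable maps of small corank no restriction on the dimensions is necessary.

\begin{Theorem}[cf. Theorem \ref{local}]
Let $f:(\C^n,S)\to(\C^{n+c},0)$, $c\geq1$, be a stable multigerm of corank at most two with reduced image $(Y,0)$.
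\begin{enumerate}
\item[(1)] $(Y,0)$ is weakly normal.
\item[(2)] If the fibre $f^{-1}(0)$ is a complete intersection of length $\ell$, then the ideal of $(Y,0)$ has $c^\ell$ minimal generators and $\depth\ko_{Y,0}=n-(\ell-1)(c-1)$.
\end{enumerate}
\end{Theorem}

Theorem \ref{local} also covers those germs of corank three which we call mild.
\bigskip

The paper is organized as follows. Section 1 recalls what we need about stable maps and introduces mild algebras.

In Section 2 we single out some of the equations of a fibre, so that they define a finite flat family of complete intersections. We estimate the dimensions of the Hilbert schemes of its subschemes.

In Section 3 we add the remaining equations and construct a complex $C$ whose terms are the alternating functions on the multiple point spaces. It is graded by the degree in the coefficients of the remaining equations. Weak normality follows from the vanishing of $H^1(C)$.

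Section 4 contains the main step. The intersection theorem shows that $C$ is acyclic in every degree smaller than the length of the complete intersection, and a regularity estimate then takes care of all other degrees. In Section 5 we deduce the theorems above. Section 6 contains some comments and problems.
\medskip

Alternating complexes on multiple point spaces come from the topological work of Goryunov and Mond \cite{GM93}. Hilbert schemes are used as multiple point spaces of curvilinear maps by Kleiman, Lipman and Ulrich \cite{KLU96}. The method of comparing the length of a complex with the codimension of its support, by means of bounds for the fibre dimension, is taken from Bridgeland, King and Reid \cite{BKR01} and from Haiman's work on Hilbert schemes of points \cite{Ha01}.

\section{Stable maps and mild algebras}

A reduced complex space is \textbf{weakly normal} if all germs of continuous functions that are holomorphic at the smooth points are holomorphic. For a complex algebraic variety this is equivalent to seminormality (cf. \cite{GT80}).

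Let $f:(\C^n,S)\to(\C^{n+c},0)$ be a finite multigerm, $S$ a finite set. We write
\[
Q(f)=\ko_{\C^n,S}/f^*\fm\cdot\ko_{\C^n,S}
\]
for the algebra of its fibre. The embedding dimension of the local factor of $Q(f)$ at $s\in S$ is the \textbf{corank} of $f$ at $s$.

We say that $f$ satisfies \textbf{descent} if every $g\in\ko_{\C^n,S}$ which is constant on the fibres of a small representative lies in $f^*\ko_{\C^{n+c},0}$. Then the image $(Y,0)$ is weakly normal. Indeed, a continuous function on $Y$ which is holomorphic at the smooth points pulls back to a holomorphic function by Riemann's extension theorem. Descent is invariant under coordinate changes in source and target. If $f\times\id_{\C^r}$ satisfies descent, so does $f$.
\medskip

Stability always means infinitesimal stability. We use the following results of Mather (\cite{Ma69}, \cite{Ma71}, \cite{Ma73}). See \cite{MN20} for the holomorphic setting and \cite[Section 2]{BE10} for (4).

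\begin{Theorem}[Mather]\label{mather} Let $c\geq1$.
\begin{enumerate}
\item[(1)] A finite multigerm $f$ is stable if and only if the constant vector fields of the target span the vector space $\operatorname{Coker}(df)\otimes Q(f)$. Stable multigerms $(\C^n,S)\to(\C^{n+c},0)$ are finite.
\item[(2)] Two stable multigerms with the same $n$ and $c$ and with isomorphic algebras differ by coordinate changes in source and target.
\item[(3)] Let $f$ be stable and of corank $r$ at $s$. Write the local factor of $Q(f)$ at $s$ as $\ko_{\C^r,0}/\langle h_1,\dots,h_{r+c}\rangle$ with $h_i\in\fm^2$. Then, for every $k$, the contact orbit of the $k$--jet of $h$ has codimension at most $n$ in the space of $k$--jets of germs $(\C^r,0)\to(\C^{r+c},0)$.
\item[(4)] Assume $n<6c+8$, or $c\leq3$ and $n<6c+9$. Then a general linear projection to $\PP^{n+c}$ of a smooth projective variety of dimension $n$ has only stable multigerms.
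\end{enumerate}
\end{Theorem}

Let $E\cong\PP^2$ be the exceptional divisor of the blowing up of $0\in\C^3$. Let $Q=\ko_{\C^3,0}/\mathfrak a$ be an Artinian algebra with $\mathfrak a\subset\fm^2$. The ideal $\mathfrak a\cdot\ko(2E)$ defines a subscheme of the blowing up which is supported on $E$. We call it the \textbf{base scheme} of $Q$. Its intersection with $E$ is defined by the quadratic parts of the elements of $\mathfrak a$.

\begin{Definition}
An Artinian local $\C$--algebra, or the corresponding scheme, is called
\begin{enumerate}
\item[(i)] \textbf{curvilinear} if it has embedding dimension at most $1$,
\item[(ii)] \textbf{planar} if it has embedding dimension exactly $2$,
\item[(iii)] \textbf{spatial} if it has embedding dimension $3$ and its base scheme is empty or one reduced point.
\end{enumerate}
An Artinian algebra or a finite scheme is \textbf{mild} if each of its local components is of one of these three types.
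\end{Definition}

A spatial complete intersection has length $8$ if its base scheme is empty and length $9$ otherwise. This is the formula for intersection multiplicities under blowing up (\cite[Section 12.4]{Fu84}).

\begin{Lemma}\label{envelope}
Let $Q=\ko_{\C^3,0}/\langle h_1,\dots,h_m\rangle$ be mild. Then three general linear combinations of the $h_i$ define a mild complete intersection.
\end{Lemma}

\begin{proof}
They form a system of parameters, and their linear parts span the same space as those of the $h_i$. This settles the case of embedding dimension at most $2$. Let $Q$ be spatial. Three general members of a linear system on the surface $E$ have no common zero outside the base locus. If there is a base point, the strict transforms of three general combinations generate its maximal ideal in the blowing up. Hence the base scheme does not change.
\end{proof}

\begin{Lemma}\label{range}
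If $f:(\C^n,S)\to(\C^{n+c},0)$ is stable and $n\leq\min\{4c+15,5c+10\}$, then $Q(f)$ is mild.
\end{Lemma}

\begin{proof}
We apply Theorem \ref{mather} (3). The jets without linear part have codimension $r(r+c)$. Since $n<4(4+c)$, we get $r\leq3$.

Let $r=3$ and assume that the local algebra is not spatial. Then its base scheme contains a subscheme $T$ of length $2$ supported on $E$. These subschemes lie in $2E$ and form a family of dimension $4$. For each $T$ the map $\fm^2/\fm^4\to\ko_T(-2E)$ is surjective, so $T$ imposes $2(c+3)$ linear conditions on the $3$--jet of $h$. Hence the contact orbit of this jet lies in a set of codimension at least
\[
3(c+3)+2(c+3)-4=5c+11>n,
\]
a contradiction.
\end{proof}

\section{Subschemes of a family of complete intersections}

Let $A$ be a finite locally free algebra of rank $\ell$ with Gorenstein fibres over some base. If $J\subset A$ is an ideal with $A/J$ locally free of rank $j$, then $A/\Ann(J)$ is locally free of rank $\ell-j$, and $\Ann(\Ann(J))=J$. In fact, $\Ann(J)$ is locally the orthogonal complement of $J$ for a perfect pairing $(a,b)\mapsto\lambda(ab)$. This gives the \textbf{residual isomorphism} of relative Hilbert schemes
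\[
\Hilb^j(\Spec A)\cong\Hilb^{\ell-j}(\Spec A).
\]

We need three classical facts.
\begin{itemize}
\item $\Hilb^j(\C^2)$ is smooth of dimension $2j$ (Fogarty \cite{Fo68}).
\item The subschemes of length $j$ supported at $0\in\C^2$ form an irreducible variety of dimension $j-1$, whose general member is curvilinear (Brian\c{c}on \cite{Br77}).
\item For $j\leq4$ the scheme $\Hilb^j(\C^3)$ is Cohen--Macaulay of pure dimension $3j$. It is smooth for $j\leq3$. For $j=4$ it is, at its singular points, locally the product of $\C^3$ and the Pl\"ucker cone over the Grassmannian $G(2,6)$ (Katz \cite{Ka94}).
\end{itemize}

The subschemes of $\C^3$ which are embedded by a given linear projection to $\C^2$ form an open subset of $\Hilb^j(\C^3)$. It is a vector bundle of rank $j$ over $\Hilb^j(\C^2)$. Therefore $\Hilb^j(\C^3)$ is smooth of dimension $3j$ at curvilinear and at planar local subschemes. The locus of curvilinear local subschemes has codimension $j-1$, and the locus of planar local subschemes has codimension at least $j$.

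\begin{Lemma}\label{fibres}
Let $Z$ be a mild local complete intersection of length $\ell$. For $0<j<\ell$ put $f_j=\dim\Hilb^j(Z)$.
\begin{enumerate}
\item[(1)] If $Z$ is curvilinear, then $f_j=0$.
\item[(2)] If $Z$ is planar, then $f_j\leq\min\{j,\ell-j\}-1$.
\item[(3)] If $Z$ is spatial, then $f_j\leq\min\{j,\ell-j,3\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) is clear. We have $f_j=f_{\ell-j}$, so (2) follows from Brian\c{c}on's theorem.

In (3) we have $\ell\leq9$, and we may assume $j\leq4$. Clearly $f_1=0$ and $f_2=2$.

The planar subschemes of length $3$ form a $\PP^2$. The tangent direction of a curvilinear subscheme of $Z$ of length $3$ is a point of the base scheme, and the curvilinear schemes of length $3$ with given tangent direction form a family of dimension $2$. Hence $f_3\leq2$.

A curvilinear subscheme of length $4$ would give a subscheme of length $2$ of the base scheme, so there is none. There is only one subscheme with Hilbert function $(1,3)$. A subscheme with Hilbert function $(1,2,1)$ is given, in suitable linear coordinates, by an ideal
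\[
\langle z-q(x,y),\,q_1(x,y),\,q_2(x,y)\rangle+\fm^3
\]
with quadratic forms $q,q_1,q_2$. It is determined by the plane $z=0$, the pencil $\langle q_1,q_2\rangle$, and the class of $q$ modulo the pencil. The pencil contains the restrictions to $z=0$ of the quadratic parts of the equations of $Z$. These restrictions span a space of dimension at least $2$, as the base scheme has length at most $1$. So the pencil is determined by the plane, and $f_4\leq 2+1$.
\end{proof}

Let $V$ be the vector space of polynomials of degree at most $D$ on $\C^3$.

\begin{Definition}
A \textbf{mild family of degree $\ell$} consists of a connected affine variety $B$, an \'etale morphism $B\to V^3$, $b\mapsto F_b$, and an open and closed subscheme
\[
\kz\subset\{(x,b)\in\C^3\times B\mid F_b(x)=0\},
\]
which is finite of degree $\ell\geq1$ over $B$ and has mild fibres $Z_b$. We require $D\geq\ell$.
\end{Definition}

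Both $\kz$ and $B$ are smooth of the same dimension. Hence $\kz\to B$ is flat and generically \'etale.

Suppose that $F\in V^3$ has isolated zeros at finitely many given points, where it defines a mild scheme $Z$ of length $\ell\leq D$. Then $Z$ is a fibre of a mild family. Indeed, a finite open and closed part $\kz$ with fibre $Z$ exists over an \'etale neighbourhood of $F$. The points at which the fibres are not mild form a closed subset of $\kz$, and we remove its image from the base.

In the same way, a decomposition of a fibre $Z_b$ into disjoint parts extends, over an \'etale neighbourhood of $b$, to a decomposition of $\kz$ into mild families.
\medskip

We fix a mild family and write
\[
\pi_j:H_j=\Hilb^j(\kz/B)\to B,\qquad 0\leq j\leq\ell.
\]
These are projective morphisms, with $H_0=H_\ell=B$ and $H_1=\kz$. For a point $p\in B$, not necessarily closed, we put
\[
d(p)=\dim\ko_{B,p},\qquad f_j(p)=\dim\pi_j^{-1}(p),\qquad f(p)=\max_jf_j(p).
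\]
Let $U\subset B$ be the open set where all components of the fibre are curvilinear, and let $N=B\smallsetminus U$.

\begin{Lemma}\label{codim}
Let $b$ be a general closed point of the closure of $p$, and let $Z_\alpha$ be the local components of $Z_b$, of length $\ell_\alpha$. Then $d(p)\geq\sum_\alpha d_\alpha$, where
\[
d_\alpha=\begin{cases}\ell_\alpha-1&\text{if $Z_\alpha$ is curvilinear,}\\
\ell_\alpha&\text{if $Z_\alpha$ is planar,}\\
\ell_\alpha+1&\text{if $Z_\alpha$ is spatial.}\end{cases}
\]
\end{Lemma}

\begin{proof}
Since $D\geq\ell$, every subscheme of length $j\leq\ell$ imposes $3j$ independent linear conditions on $V^3$. Therefore
\begin{equation}\label{smooth}
H_j\to\Hilb^j(\C^3)\ \text{ is smooth of relative dimension }\dim B-3j.
\end{equation}
We apply this with $j=\ell$. \'Etale locally at $Z_b$, the scheme $\Hilb^\ell(\C^3)$ is the product of the $\Hilb^{\ell_\alpha}(\C^3)$. So the codimensions of the conditions on the different components add up.

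The curvilinear and the planar loci were discussed above. By \eqref{smooth}, the codimension of the spatial locus can be computed in $V^3$. The vanishing of $F$ and $dF$ at some point has codimension $12-3=9$. If the length is $9$, the three quadratic parts have a common zero, which is one further condition.
\end{proof}

\begin{Proposition}\label{numerics}
\begin{enumerate}
\item[(1)] $f_j(p)\leq\min\{j,\ell-j\}$ for all $p\in B$, and $f(p)=0$ for $p\in U$.
\item[(2)] $d(p)\geq 2f(p)+2$ for all $p\in N$.
\item[(3)] $H_j$ is Cohen--Macaulay of pure dimension $\dim B$, and each of its components dominates $B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
$\Hilb^j(Z_b)$ is the disjoint union of the products $\prod\Hilb^{j_\alpha}(Z_\alpha)$ with $\sum j_\alpha=j$. Hence (1) follows from Lemma \ref{fibres}. A planar component contributes at most $\ell_\alpha-2$ to $2f(p)$, and a spatial one at most $6$. So (2) follows from Lemma \ref{codim}.

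(3) By \eqref{smooth} and the local product structure, we have to show that $\Hilb^i(\C^3)$ is Cohen--Macaulay of dimension $3i$ at each subscheme $T$ of length $i$ of a local component $Z_\alpha$. This is known if $Z_\alpha$ is not spatial or if $i\leq4$. In the remaining case the residual scheme of $T$ in $Z_\alpha$ has length at most $4$. Let $\kz_\alpha$ be a mild family with fibre $Z_\alpha$. By the residual isomorphism and \eqref{smooth}, its relative Hilbert scheme is Cohen--Macaulay at $T$ and has the dimension of the base. Applying \eqref{smooth} again gives the claim.

Finally, if the generic point of a component of $H_j$ maps to $p$, then $d(p)\leq f_j(p)$. By (1) and (2) this forces $d(p)=0$.
\end{proof}

We say that a perfect complex $K$ on $B$ has \textbf{amplitude in $[a,b]$ at $p$} if the cohomology of $K\otimes^L k(p)$ is concentrated in these degrees. Equivalently, $K_p$ is represented by a complex of finite free modules placed in the degrees $a,\dots,b$.

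\begin{Lemma}\label{amplitude}
For every vector bundle $\ke$ on $H_j$, the complex $R\pi_{j*}\ke$ has amplitude in $[-f_j(p),f_j(p)]$ at $p$.
\end{Lemma}

\begin{proof}
The complex is perfect because $B$ is smooth. Its cohomology at $p$ vanishes above the fibre dimension, which gives the upper bound. By Grothendieck duality its dual is $R\pi_{j*}(\ke^\vee\otimes\omega_{H_j/B})$. Here $\omega_{H_j/B}$ is a sheaf in degree $0$ by Proposition \ref{numerics} (3). So the dual satisfies the same upper bound.
\end{proof}

\section{The multiple point complex}

We keep the mild family $\kz\to B$ and fix $c\geq1$. Let $A$ be the direct image of $\ko_\kz$ on $B$, let $W=\C^c$, and put
\[
R=\Sym_{\ko_B}(A^\vee\otimes W),\qquad \mathbf A=\Spec R.
\]
A point of $\mathbf A$ is a point $b\in B$ together with $c$ functions $a_1,\dots,a_c$ on $Z_b$. The algebra $R$ is graded with $R_0=\ko_B$. We call this grading the \textbf{weight} and denote the part of weight $e$ by a subscript $e$.

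On $H_j$ we have the universal sequence $0\to J_j\to\pi_j^*A\to A_j\to0$ of vector bundles, with $A_j$ of rank $j$. Let
\[
X_j\subset H_j\times_B\mathbf A
\]
be the locus where $a_1,\dots,a_c$ vanish in $A_j$. It is the total space of $J_j^{\oplus c}$. The finite morphism of smooth varieties
\[
\varphi:X_1=\{(x,b,a)\mid x\in Z_b,\ a_1(x)=\dots=a_c(x)=0\}\to\mathbf A
\]
will be our model for stable maps, and $X_j$ is its space of unordered $j$--fold points. We define complexes of graded $R$--modules
\[
P_j=R\pi_{j*}\big(\det A_j\otimes\Sym(J_j^\vee\otimes W)\big).
\]
Then $P_0=R$, and $P_1$ is the module
\[
M=\varphi_*\ko_{X_1}=(R\otimes A)/\langle a_1,\dots,a_c\rangle ,
\]
where the $a_i\in R_1\otimes A$ are the tautological elements. The Koszul resolution of $X_j$ shows that $P_j$ is a finite iterated extension of the complexes
\begin{equation}\label{koszul}
R(-i)\otimes G_{j,i}[i],\qquad G_{j,i}=R\pi_{j*}\big(\det A_j\otimes\Lambda^i(A_j^\vee\otimes W)\big),\quad i\geq0.
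\end{equation}
Lemma \ref{amplitude} applies to each $(P_j)_e$ and to each $G_{j,i}$.
\medskip

We first define the differentials over $U$. There $\pi_j$ is finite and flat by Proposition \ref{numerics}, so each $(P_j)_e$ is a vector bundle. Over $X_j$ the map $A\to A_j$ kills the $a_i$. Taking exterior powers, we obtain over $U$ a map $\Lambda^j_RM\to P_j$.

\begin{Lemma}\label{curvilinear}
Over $U$ the following holds.
\begin{enumerate}
\item[(1)] $P_j$ is the quotient of $\Lambda_R^jM$ by its $\ko_U$--torsion. Hence exterior multiplication by $1\in M$ defines a complex
\[
C_U:\quad P_0\to P_1\to\dots\to P_\ell .
\]
\item[(2)] $(C_U)_0$ is exact.
\item[(3)] If $\ell\geq2$ and $e\geq1$, then $(P_\ell)_e=0$ and $(P_{\ell-2})_e\to(P_{\ell-1})_e$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Locally on $U$ the algebra $A$ is generated by one element $x$. Then $H_j$ is a closed subscheme of $U\times\Hilb^j(\C)$. The sections of the determinant of the tautological bundle on the affine variety $\Hilb^j(\C)$ are the alternating polynomials, that is, $\Lambda^j\C[x]$. Therefore $\Lambda^jA\to\pi_{j*}\det A_j$ is surjective. Since $\pi_j$ is affine, $\Lambda^j_RM\to P_j$ is surjective too.

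Where $\kz\to B$ is \'etale, we may assume $A=\ko^\ell$ after an \'etale base change. Then $M=\bigoplus_{i=1}^\ell R/I_i$, with ideals $I_i$ generated by disjoint sets of $c$ variables. Both $\Lambda^j_RM$ and $P_j$ are equal to
\begin{equation}\label{generic}
\bigoplus_{i_1<\dots<i_j}R/(I_{i_1}+\dots+I_{i_j}).
\end{equation}
This proves (1). In weight $0$ we get the complex $(\Lambda^\bullet A,1\wedge)$. It is exact because $1$ is locally part of a basis of $A$.

(3) The first claim holds as $J_\ell=0$. The cokernel of $P_{\ell-2}\to P_{\ell-1}$ is a quotient of $\Lambda_R^{\ell-1}(M/R\cdot1)$. The module $M/R\cdot 1$ is generated by $x,\dots,x^{\ell-1}$, so this exterior power is the quotient of $R$ by the coefficients of all relations. Write $a_i=\sum_{s=0}^{\ell-1}u_{is}x^s$. The relation $a_i$ gives $u_{i1},\dots,u_{i,\ell-1}$. Modulo these, the relation $xa_i$ gives $u_{i0}$. Hence the quotient vanishes in positive weight.
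\end{proof}

Over $N$ the $P_j$ may have higher cohomology. We therefore extend $C_U$ in the derived category of complexes of graded $R$--modules with a finite decreasing filtration (cf. \cite[Chapter V]{Il71}). We filter $C_U$ by the subcomplexes of terms of degree $\geq j$.

\begin{Proposition}\label{extension}
There is a filtered complex $C$ of graded $R$--modules on $B$ with $\gr^jC\cong P_j[-j]$ for all $j$, whose restriction to $U$ is isomorphic to $C_U$, compatibly with these identifications. It is unique up to isomorphism.
\end{Proposition}

\begin{proof}
Let $K_{j,k}$ be the part of weight $0$ of $\RHom_R(P_j,P_k)$. By \eqref{koszul} it is an iterated extension of the perfect complexes
\[
G_{j,i}^\vee\otimes^L_{\ko_B}(P_k)_i[-i],\qquad i\geq0.
\]
By Lemma \ref{amplitude} its amplitude at $p$ is bounded below by $-2f(p)$. So the local cohomology of $(K_{j,k})_p$ at the closed point of $\Spec\ko_{B,p}$ vanishes in degrees $<d(p)-2f(p)$. This bound is at least $2$ for all $p\in N$ by Proposition \ref{numerics} (2). Hence $K=K_{j,k}$ satisfies
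\begin{equation}\label{depth}
\mathcal H^m_N(K)=0\quad\text{for } m\leq1.
\end{equation}
Property \eqref{depth} is preserved under extensions and under shifts $K\mapsto K[-r]$ with $r\geq0$. It implies $H^0(B,K)=H^0(U,K)$.

The complex which computes morphisms in the filtered derived category is an iterated extension of the complexes $\RHom(\gr^j,\gr^k)$ with $k\geq j$.

We construct an extension $C^{\geq j}$ of $C_U^{\geq j}$ by descending induction, starting with $C^{\geq\ell}=P_\ell[-\ell]$. Over $U$ we have the connecting morphism $P_j[-j]\to C_U^{\geq j+1}[1]$, with $P_j[-j]$ placed in filtration degree $j$. The morphisms $P_j[-j]\to C^{\geq j+1}[1]$ are computed by an iterated extension of the $K_{j,k}[j-k+1]$ with $k>j$, which satisfies \eqref{depth}. So the connecting morphism extends to $B$. We take for $C^{\geq j}$ its cone, shifted by $-1$, and put $C=C^{\geq0}$.

Let $C'$ be a second such complex. The morphisms $C\to C'$ are computed by an iterated extension of the $K_{j,k}[j-k]$ with $k\geq j$. Hence the given isomorphism over $U$ extends to $B$. The induced endomorphism of $P_j$ is the identity over $U$, and therefore over $B$ by \eqref{depth}. So the extension is an isomorphism.
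\end{proof}

We call $C$ the \textbf{multiple point complex}. By uniqueness it is compatible with \'etale base change.

\begin{Lemma}\label{kuenneth}
If $\kz=\kz'\sqcup\kz''$ is a disjoint union of mild families, then $C\cong C'\otimes^L_{\ko_B}C''$, where $C'$ and $C''$ are the multiple point complexes of $\kz'$ and $\kz''$.
\end{Lemma}

\begin{proof}
We have $R=R'\otimes_{\ko_B} R''$ and $H_j=\coprod_{r+s=j}H'_r\times_BH''_s$. By Proposition \ref{numerics} (3) the factors are Cohen--Macaulay, and their fibre product over the smooth variety $B$ has the expected dimension. So they are Tor--independent over $B$, and the K\"unneth formula gives
\[
P_j\cong\bigoplus_{r+s=j}P'_r\otimes^L_{\ko_B}P''_s .
\]
Moreover $M=(M'\otimes R'')\oplus(R'\otimes M'')$ and $1=(1,1)$. Hence, by Lemma \ref{curvilinear} (1), these isomorphisms identify $C_U$ with the tensor product of the two complexes over $U$. The claim follows from the uniqueness in Proposition \ref{extension}.
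\end{proof}

\section{Exactness of the multiple point complex}

We use the new intersection theorem of Peskine, Szpiro and Roberts (cf. \cite[Section 9.4]{BH93}) in the following form.
\medskip

\noindent\emph{Let $K$ be a perfect complex on $B$ and let $p$ be the generic point of a component of its support. If $K$ has amplitude in $[a,b]$ at $p$, then $d(p)\leq b-a$.}

\begin{Proposition}\label{low}
$C_e$ is acyclic for $e<\ell$.
\end{Proposition}

\begin{proof}
We use induction on $\ell$. The case $\ell=1$ is contained in Lemma \ref{curvilinear} (2).

Let $\ell\geq2$ and assume that $C_e$ is not acyclic. Let $p$ be the generic point of a component of its support, and let $b$ be a general closed point of this component.

Suppose that $Z_b$ is disconnected. Over an \'etale neighbourhood of $b$ the family splits into two families of degrees $\ell',\ell''\geq1$ with $\ell'+\ell''=\ell$. By Lemma \ref{kuenneth}, $C_e$ is there the sum of the $C'_r\otimes^LC''_s$ with $r+s=e$. In each summand $r<\ell'$ or $s<\ell''$. By induction $C_e$ is acyclic near $b$, a contradiction.

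Hence $Z_b$ is local of length $\ell$. By Lemma \ref{amplitude}, $\gr^jC_e$ has amplitude in $[j-f_j(p),\,j+f_j(p)]$ at $p$. We distinguish three cases, and use Lemma \ref{fibres} for $f_j(p)$ and Lemma \ref{codim} for $d(p)$.
\medskip

(i) $Z_b$ is curvilinear. Then $p\in U$ and $d(p)\geq\ell-1$. By Lemma \ref{curvilinear} we have $e\geq1$, and $C_e$ has amplitude in $[0,\ell-2]$.
\medskip

(ii) $Z_b$ is planar. Then $d(p)\geq\ell$, and $\gr^jC_e$ has amplitude in $[1,\ell-1]$ for $0<j<\ell$. If $e\geq1$, then $\gr^\ell C_e=0$, so $C_e$ has amplitude in $[0,\ell-1]$.

If $e=0$, the first differential $\ko_B\to A$ is the unit map, since this is true over $U$. It is injective on the fibre at $p$. So $H^0(C_0\otimes^Lk(p))=0$, and $C_0$ has amplitude in $[1,\ell]$.
\medskip

(iii) $Z_b$ is spatial. Then $d(p)\geq\ell+1$, and $C_e$ has amplitude in $[0,\ell]$.
\medskip

In each case the interval is shorter than $d(p)$. This contradicts the intersection theorem.
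\end{proof}

\begin{Theorem}\label{exact}
Let $I=\Ker(R\to M)$ be the ideal of the image of $\varphi$.
\begin{enumerate}
\item[(1)] $H^0(C)=I$ and $H^m(C)=0$ for $m\neq0$.
\item[(2)] The multigerm of $\varphi$ over any point of its image satisfies descent.
\item[(3)] Each $I_e$ is a vector bundle on $B$. For every closed point $b\in B$, the Betti numbers $\beta_r$ of $I$ at the point $(b,0)\in\mathbf A$ are given by
\[
\sum_r\beta_rt^r=\Big(\frac{(1+t)^c-1}{t}\Big)^\ell .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $\overline C=C\otimes^L_R\ko_B$. The Koszul resolution of $\ko_B$ over $R$ shows that $\overline C_i$ is an iterated extension of shifts of the $C_e$ with $e\leq i$, tensored with vector bundles. So $\overline C_i=0$ for $i<\ell$ by Proposition \ref{low}.

On the other hand, by \eqref{koszul}, $\overline C_i$ is an iterated extension of the $G_{j,i}[i-j]$. As $j+f_j(p)\leq\ell$ for all $j$ and $p$, we get
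\begin{equation}\label{regularity}
H^m(\overline C_i)=0\quad\text{for } m>\ell-i.
\end{equation}
Together these two statements give $H^m(\overline C)=0$ for all $m>0$.

If $H^m(C)$ is the highest non--zero cohomology module of $C$, then $H^m(\overline C)=H^m(C)\otimes_R\ko_B$ is non--zero by the graded Nakayama lemma. Therefore $H^m(C)=0$ for $m>0$. The complex $P_j[-j]$ has no cohomology in degrees $<j$. So $H^m(C)=0$ for $m<0$, and $H^0(C)$ is the kernel of the first differential $R\to M$. This differential is the natural map, since it is so over $U$ and $M$ is flat over $B$.
\medskip

(2) Let $\partial:M\to H^0(P_2)$ be the next differential. The filtration shows that $H^1(C)$ is the quotient of $\Ker\partial$ by the image of $R$. By (1),
\[
R\longrightarrow M\overset{\partial}{\longrightarrow}H^0(P_2)
\]
is an exact sequence of coherent sheaves on $\mathbf A$. By Proposition \ref{numerics} (3), a local equation $\Delta$ of the discriminant of $\kz\to B$ is a non--zero divisor on $H^0(P_2)$. Both statements remain true for the associated analytic sheaves.

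Let $g$ be a holomorphic germ on $X_1$ along a fibre of $\varphi$, constant on the nearby fibres. Where $\Delta\neq0$ we use the description \eqref{generic}. There the components of $\partial g$ are the differences of the restrictions of $g$ to two sheets, taken on their reduced intersection. They vanish. Hence $\partial g$ is killed by a power of $\Delta$, so $\partial g=0$, and $g$ comes from $\mathbf A$.
\medskip

(3) Since $j-f_j(p)\geq0$, the amplitude of $C_e$ is bounded below by $0$ at every point. By (1), $I_e$ is therefore a vector bundle. Put $I(b)=I\otimes k(b)$ and $R(b)=R\otimes k(b)$. Then
\[
H^{-r}(\overline C_i\otimes^Lk(b))=\operatorname{Tor}^{R(b)}_r(I(b),\C)_i .
\]
This vanishes for $i>\ell+r$ by \eqref{regularity}. It vanishes for $i<\ell+r$ because $I(b)$ is zero in weights $<\ell$. So $\overline C_{\ell+r}$ is a vector bundle placed in degree $-r$, and its rank is $\beta_r$.

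The rank can be computed at a point $b$ with reduced fibre. There $I(b)=I_1\cap\dots\cap I_\ell$ is a product of $\ell$ ideals generated by disjoint sets of $c$ variables. Its minimal resolution is the tensor product of their resolutions, which gives the formula.
\end{proof}

\section{Images of stable maps and generic projections}

\begin{Theorem}\label{local}
Let $f:(\C^n,S)\to(\C^{n+c},0)$, $c\geq1$, be a stable multigerm with reduced image $(Y,0)$. Assume that $Q(f)$ is mild, which holds if $f$ has corank at most two.
\begin{enumerate}
\item[(1)] $f$ satisfies descent. In particular, $(Y,0)$ is weakly normal.
\item[(2)] If $Q(f)$ is a complete intersection of length $\ell$, then the Betti numbers of the ideal of $(Y,0)$ are the coefficients of $\big(((1+t)^c-1)/t\big)^\ell$. In particular, the ideal has $c^\ell$ minimal generators and
\[
\depth\ko_{Y,0}=n-(\ell-1)(c-1).
\]
\end{enumerate}
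\end{Theorem}

\begin{proof}
A local factor of $Q(f)$ of embedding dimension $r\leq3$ is defined by $r+c$ equations in $r$ variables, hence by $3+c$ equations in three variables. By Lemma \ref{envelope} we may assume that the first three define a mild complete intersection.

Place the factors at distinct points of $\C^3$. Choose polynomials $F\in V^3$ and $G\in V^c$ which agree with the given equations to high order at these points. For large $D$ we get a mild family $\kz\to B$ with $\dim B\geq n$ and a point $b$ with $F_b=F$, such that
\[
\ko_{Z_b}/\langle G\rangle\cong Q(f).
\]
Let $\psi$ be the multigerm of $\varphi$ over the point $(b,G|_{Z_b})\in\mathbf A$. Then $Q(\psi)\cong Q(f)$.

We claim that $\psi$ is stable. Its pull back by the surjection of vector bundles $B\times V^c\to\mathbf A$ is the product of $\psi$ with an identity map, so it suffices to treat this pull back. It is the multigerm of the projection
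\[
\{(x,H)\in\C^3\times V^{3+c}\mid H(x)=0\}\to V^{3+c}
\]
at the chosen points over $H=(F,G)$. The vector space in Theorem \ref{mather} (1) is the quotient of $Q(f)^{3+c}$ by the submodule generated by the $\partial H/\partial x_i$. A constant vector field of the target is an element of $V^{3+c}$, and it maps to its residue class. These classes span, because $V\to Q(f)$ is surjective. This proves the claim.

By Theorem \ref{mather} (2), $\psi$ and $f\times\id_{\C^r}$ differ by coordinate changes, for a suitable $r\geq0$. So (1) follows from Theorem \ref{exact} (2).

In (2) the first three equations already define $Q(f)$, and we may take $G=0$. The Betti numbers are then given by Theorem \ref{exact} (3). Thus $\ko_{Y,0}$ has projective dimension $\ell(c-1)+1$, and the Auslander--Buchsbaum formula gives the depth.
\end{proof}

\begin{Theorem}\label{global}
Let $X\subset\PP^N$ be a smooth complex projective variety of dimension $n$, and let $Y$ be its image under a general linear projection to $\PP^{n+c}$, where $n<n+c<N$. Then $Y$ is weakly normal in each of the following cases:
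\begin{enumerate}
\item[(1)] $c\geq2$ and $n\leq\min\{4c+15,\,5c+10\}$,
\item[(2)] $n\leq20$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) For $c=2,3$ we have $5c+10<6c+9$, and for $c\geq4$ we have $5c+10<6c+8$. By Theorem \ref{mather} (4) all multigerms of the projection are stable. Their algebras are mild by Lemma \ref{range}, and Theorem \ref{local} applies.

(2) For $c\geq2$ this is contained in (1). For $c=1$ it is the theorem of Greco and Traverso \cite[Theorem 3.7]{GT80}, by which generic projection hypersurfaces are weakly normal in every dimension.
\end{proof}

\begin{Example}
Let $c=2$. Triple points can occur from $n=4$ on, points of corank two from $n=8$ on, and points of corank three from $n=15$ on. Theorem \ref{global} covers all singularities which occur up to $n=20$.

For instance, the stable germ $(\C^{10},0)\to(\C^{12},0)$ with algebra $\C[x,y]/\langle x^2,y^2\rangle$ has a weakly normal image of depth $7$. Its ideal has the Betti numbers $16,32,24,8,1$, the same as for four sheets in general position.
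\end{Example}

\section{Comments and open problems}

\subsection{Higher corank}

Mildness enters the proof of Theorem \ref{exact} only through the dimension estimates and the Cohen--Macaulay property in Section 2. At a point of corank four, the complete intersection containing the fibre has length at least $16$. Even with the residual isomorphism, one then has to consider subschemes of length $8$ in $\C^4$, and $\Hilb^8(\C^4)$ is reducible and not equidimensional (cf. \cite{CEVV09}). So our argument does not apply there. In corank three it is conceivable that finer estimates suffice.
\medskip

\noindent\textbf{Problem 1:} For which stable germs of corank three is the image weakly normal? In particular, does Theorem \ref{global} hold for $n\leq4c+15$ also if $c=2,3,4$?

\subsection{Depth}

Theorem \ref{exact} (3) gives a resolution of the ideal $I$ over all of $\mathbf A$. We have shown that it is minimal along the zero section, where the fibre of $\varphi$ is a complete intersection.
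\medskip

\noindent\textbf{Problem 2:} Determine the depth and the Betti numbers of the image of a stable germ of corank two whose algebra is not a complete intersection.

\end{document}
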